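\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Curvature spheres of biharmonic PNMC submanifolds]
{Curvature spheres of biharmonic PNMC submanifolds in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Balmu\c s--Montaldo--Oniciuc
classification of biharmonic submanifolds in $\mathbb{S}^n$ with parallel
normalized mean curvature vector field and at most two distinct principal
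curvatures in its direction. One identity, obtained from the Laplacian of a
curvature sphere map, gives both the constancy of the mean curvature and the
values of the principal curvatures.

The same Euclidean point of view also shortens the proofs of their results on
biharmonic submanifolds of type $1$, $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

An isometric immersion $\phi:M^m\to N$ with mean curvature vector field $H$ is
called {\em biharmonic} when
\begin{equation}\label{eq:bih}
\bar\Delta H+\trace R^N(d\phi(\cdot),H)d\phi(\cdot)=0,
\end{equation}
$\bar\Delta$ being the rough Laplacian of $\phi^{-1}(TN)$. This is the
Euler--Lagrange equation of the bienergy, written for an isometric immersion
(see \cite{J86}). Its non-minimal solutions are called {\em proper biharmonic}.

The unit sphere $\mathbb{S}^n$ contains many proper biharmonic submanifolds,
and it is conjectured in \cite{BMO08} that all of them have constant mean
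curvature (CMC). A natural class in which to test this consists of the
submanifolds with parallel normalized mean curvature vector field (PNMC), which
includes all hypersurfaces with nowhere zero $H$. Fu, Hong and Yang recently
proved that space forms of nonpositive curvature contain no biharmonic PNMC
submanifolds \cite{FHY2}. For hypersurfaces in $\mathbb{S}^n$ their method
bounds the mean curvature of a possible counterexample, but leaves the
conjecture open \cite{FHY1}.

Balmu\c s, Montaldo and Oniciuc classified the biharmonic PNMC submanifolds of
$\mathbb{S}^n$ with at most two distinct principal curvatures in the direction
of $H$ (see \cite[Theorem~4.4]{BMO13}, and \cite{BMO08} for hypersurfaces).
Theirs is the only proof of the full statement that we know, and it has two
parts. In the first, the pseudo-umbilical case is settled separately, and then
the Gauss, Codazzi and Ricci equations are worked out in adapted tangent and
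normal frames. An elimination, which distinguishes $m=4$ from $m\neq4$, shows
that $M$ is CMC. The second part rests on \cite{BO12}, where one shows that
$A_H$ is parallel, finds its eigenvalues from the curvature tensor, and splits
the immersion by the de Rham theorem and Moore's lemma.

The purpose of this note is to give a simpler proof of the whole theorem. We
work with the $\mathbb{R}^{n+1}$-valued map $H/|H|+\mu\phi$, where $\mu$ is a
principal curvature. In Section~\ref{sec:pnmc} we compute one Laplacian
(Lemma~\ref{lem:key}), and in Section~\ref{sec:two} we use the result twice:
first to show that $M$ is CMC (Theorem~\ref{th:cmc}), then to show that
$\mu=\pm1$, after which the splitting is given by an explicit formula
(Theorem~\ref{th:main}). The only structure equation needed is the Codazzi
equation for a single Weingarten operator. The other normal directions never
appear, no dimension is exceptional, and no earlier classification or
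decomposition theorem is invoked.

Section~\ref{sec:type}, which is not needed for the classification, gives a
brief proof of the results of \cite{BMO13} on submanifolds of type at most
three.

Several ingredients are borrowed. The Euclidean form of \eqref{eq:bih} comes
from \cite{CMO02}. Curvature sphere maps, or focal maps, and their constancy
along curvature surfaces are classical (see \cite{CR78,R79}), and so is the
Codazzi argument by which we show that a principal curvature is simple. The plan
of playing two differential equations for the length of $\grad|H|$ against each
other is that of \cite{BMO08,BMO13}. Our contribution is Lemma~\ref{lem:key} and
the shorter route that it allows.

\vspace{2mm}

{\bf Conventions.}
Everything is smooth, and $M$ is connected but need not be complete. We regard
$\phi$ and all vector fields along it as maps into $\mathbb{R}^{n+1}$, and
identify $X\in TM$ with $d\phi(X)$. The Laplacian $\Delta=-\trace\Hess$ acts on
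such maps componentwise, so that, for a function $u$ and a map $V$,
$$
\Delta(uV)=(\Delta u)V+u\Delta V-2\,dV(\grad u).
$$
The curvature sign is fixed by
$R^{\mathbb{S}^n}(X,Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$.

\section{Biharmonic submanifolds in spheres}\label{sec:bih}

Let $\phi:M^m\to\mathbb{S}^n\subset\mathbb{R}^{n+1}$ be an isometric immersion,
$H$ its mean curvature vector field in $\mathbb{S}^n$, and $f=|H|$. Beltrami's
formula reads
\begin{equation}\label{eq:beltrami}
\Delta\phi=m(\phi-H).
\end{equation}
After a translation and a rescaling, it shows that a submanifold of a round
sphere with center $c$ is minimal in that sphere exactly when $\Delta\phi$ is a
multiple of $\phi-c$.

\begin{proposition}[\cite{CMO02}]
The immersion $\phi$ is biharmonic if and only if
\begin{equation}\label{eq:euclid}
\Delta H=m(H-f^2\phi).
\end{equation}
\end{proposition}

\begin{proof}
In $\mathbb{S}^n$ equation \eqref{eq:bih} is $\bar\Delta H=mH$. The connection
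$\bar\nabla$ of $\phi^{-1}(T\mathbb{S}^n)$ satisfies
$dV(X)=\bar\nabla_XV-\langle X,V\rangle\phi$. Applying this twice gives
$\Delta H=\bar\Delta H-(\trace A_H)\phi=\bar\Delta H-mf^2\phi$.
\end{proof}

Two families of proper biharmonic submanifolds were constructed in \cite{CMO02}.
We keep the labels that they have in \cite{BMO13}.

\begin{list}{}{\leftmargin=2.5em\itemsep=1.5mm\topsep=2mm}
\item[{\bf B3}.] Submanifolds lying minimally in a hypersphere
$\mathbb{S}^{n-1}(1/\sqrt2)$ of $\mathbb{S}^n$.
\item[{\bf B4}.] Products
$M_1^{m_1}\times M_2^{m_2}\subset
\mathbb{S}^{n_1}(1/\sqrt2)\times\mathbb{S}^{n_2}(1/\sqrt2)\subset\mathbb{S}^n$,
where $n_1+n_2=n-1$, $m_1\neq m_2$, and each $M_i$ is minimal in
$\mathbb{S}^{n_i}(1/\sqrt2)$.
\end{list}

\section{Biharmonic PNMC submanifolds in $\mathbb{S}^n$}\label{sec:pnmc}

The submanifold $M$ is {\em PNMC} if $f>0$ and $\xi=H/f$ is parallel in the
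normal bundle. Writing $A=A_\xi$, we then have
$$
d\xi=-A,\qquad \trace A=mf,\qquad (\nabla_XA)Y=(\nabla_YA)X,
$$
the last relation being the Codazzi equation. The eigenvalues of $A$ will be
called the principal curvatures in the direction of $H$. Note that $M$ has
parallel mean curvature vector field (PMC) as soon as $f$ is constant.

We need two well-known components of the biharmonic equation (see, for example,
\cite{BMO13}).

\begin{proposition}
A biharmonic PNMC submanifold of $\mathbb{S}^n$ satisfies
\begin{equation}\label{eq:components}
{\rm (i)}\quad A(\grad f)=-\frac m2f\grad f,\qquad\quad
{\rm (ii)}\quad \Delta f=(m-|A|^2)f.
\end{equation}
\end{proposition}

\begin{proof}
Since $d\xi=-A$, the $\xi$-component of $\Delta\xi$ is $|A|^2$, and its tangent
part is $\trace\nabla A$, which equals $m\grad f$ by the Codazzi equation. Now
take the tangent part and the $\xi$-component of \eqref{eq:euclid}, using
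$\Delta H=(\Delta f)\xi+f\Delta\xi+2A(\grad f)$.
\end{proof}

To a smooth function $\mu$ we associate the map $\psi=\xi+\mu\phi$, for which
\begin{equation}\label{eq:dpsi}
d\psi=(\mu\Id-A)+\phi\,d\mu.
\end{equation}
When $\mu$ is a principal curvature, $\psi$ is the corresponding {\em curvature
sphere map}. The following lemma will be used in both steps of the
classification.

\begin{lemma}\label{lem:key}
Let $M^m$ be a biharmonic PNMC submanifold of $\mathbb{S}^n$, let $\mu$ be a
smooth function on an open subset of $M$, and put $\psi=\xi+\mu\phi$ and
$h=f\mu$. If the derivatives of $f\psi$ and of $\Delta(f\psi)$ along a unit
tangent vector $X$ vanish, then, at the base point of $X$,
\begin{equation}\label{eq:key}
\Delta h-2\Hess h(X,X)=mf^2(1-\mu^2).
\end{equation}
\end{lemma}

\begin{proof}
As $f\psi=H+h\phi$, equations \eqref{eq:beltrami} and \eqref{eq:euclid} give
$$
\Delta(f\psi)=m(1-h)f\psi+\big(\Delta h+m(h^2-f^2)\big)\phi-2\grad h.
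$$
Differentiate along $X$ and take the scalar product with $X$. Since $\psi$ and
$\phi$ are orthogonal to $X$, what remains is
$0=\Delta h+m(h^2-f^2)-2\Hess h(X,X)$.
\end{proof}

\section{The case of at most two distinct principal curvatures}\label{sec:two}

We begin with the constancy of the mean curvature.

\begin{theorem}[{\cite[Theorem~4.3]{BMO13}}]\label{th:cmc}
If a biharmonic PNMC submanifold $M^m$ of $\mathbb{S}^n$ has, at each point, at
most two distinct principal curvatures in the direction of $H$, then $f$ is
constant, i.e.\ $M$ is PMC.
\end{theorem}

\begin{proof}
Otherwise, $t=\log f$ is the first coordinate on some coordinate cube
$U\subset M$. We work on $U$, set $Z=\grad t$ and $w=|Z|^2>0$, and denote $d/dt$
by a dot.

{\it Step 1: the principal curvatures}. By \eqref{eq:components}(i),
$AZ=\lambda Z$ with $\lambda=-mf/2<0$. Since $\trace A>0$, there is a second
eigenvalue $\mu$, and it is positive; in particular $m\geq2$. Thus $A$ is
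invertible, so its index, which is the multiplicity of $\lambda$, is constant.
If this multiplicity exceeded $1$, there would be a local unit vector field
$X\perp Z$ with $AX=\lambda X$, and the Codazzi equation would give
\begin{align*}
\lambda w=Z(\lambda)&=\langle(\nabla_ZA)X,X\rangle=\langle(\nabla_XA)Z,X\rangle\\
&=\langle X(\lambda)Z+(\lambda\Id-A)\nabla_XZ,X\rangle=0,
\end{align*}
which is false. Hence $A=\mu\Id$ on $Z^\perp$, and $\trace A=mf$ yields
$$
\mu=\frac{3m}{2(m-1)}f,\qquad \mu-\lambda=\frac{\mu}{q},\qquad
\text{where } q=\frac{3}{m+2}.
$$

{\it Step 2: the curvature sphere map}. As $d\mu=\mu\,dt$, formula
\eqref{eq:dpsi} becomes
$$
d\psi=\mu\Big(\phi+\frac{Z}{qw}\Big)\,dt.
$$
So $\psi$ depends only on $t$. The same is then true of
$\dot\psi/\mu=\phi+Z/(qw)$, of its squared length $1+1/(q^2w)$, and therefore of
$w$. Differentiating $\phi+Z/(qw)$ along a unit vector $X\perp Z$, we find
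$\Hess t(X,X)=-qw$. Moreover $\Hess t(Z,Z)=\frac12Z(w)=\frac12\dot w\,w$, so
$$
\Delta t=-\frac12\dot w+(m-1)qw.
$$
Consequently, if a map $F$ depends only on $t$, then so does
$\Delta F=\dot F\Delta t-\ddot Fw$. In particular, Lemma~\ref{lem:key} applies
to every unit vector $X\perp Z$.

{\it Step 3: two incompatible equations}. Since $h=f\mu$ is a constant multiple
of $e^{2t}$, we have $\Delta h=2h(\Delta t-2w)$ and $\Hess h(X,X)=-2hqw$.
Similarly, $\Delta f=f(\Delta t-w)$. Dividing \eqref{eq:key} by $2h$ and
\eqref{eq:components}(ii) by $f$, we obtain
\begin{equation}\label{eq:system}
\begin{cases}
\Big(-\dfrac12\dfrac{d}{dt}+\dfrac{m-1}{m+2}\Big)w=\dfrac{m-1}{3}(1-\mu^2),
\vspace{2mm}\\
\Big(-\dfrac12\dfrac{d}{dt}+\dfrac{2m-5}{m+2}\Big)w=m-|A|^2.
\end{cases}
\end{equation}
Here $\mu^2$ and $|A|^2$ are constant multiples of $e^{2t}$. The two operators
on the left commute, so the second operator applied to the first right-hand side
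equals the first operator applied to the second right-hand side. Both results
are linear combinations of $1$ and $e^{2t}$, and comparing their constant terms
gives
$$
\frac{2m-5}{m+2}\cdot\frac{m-1}{3}=\frac{m-1}{m+2}\cdot m.
$$
As $m\neq1$, this means $m=-5$, a contradiction.
\end{proof}

A second application of Lemma~\ref{lem:key} now gives the classification.

\begin{theorem}[{\cite[Theorem~4.4]{BMO13}}]\label{th:main}
Suppose that a biharmonic PNMC submanifold $M^m$ of $\mathbb{S}^n$ has, at each
point, at most two distinct principal curvatures in the direction of $H$. Then
one of the following holds.
\begin{itemize}
\item[(i)] $M$ is a minimal submanifold of a hypersphere
$\mathbb{S}^{n-1}(1/\sqrt2)\subset\mathbb{S}^n$.
\item[(ii)] Every point of $M$ has a neighborhood of the form
$$
M_1^{m_1}\times M_2^{m_2}\subset
\mathbb{S}^{n_1}(1/\sqrt2)\times\mathbb{S}^{n_2}(1/\sqrt2)\subset\mathbb{S}^n,
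$$
with $M_i$ minimal in $\mathbb{S}^{n_i}(1/\sqrt2)$, $m_1+m_2=m$, $m_1\neq m_2$
and $n_1+n_2=n-1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:cmc}, $f$ is constant. Then \eqref{eq:components}(ii) gives
$|A|^2=m$, that is, $|A-f\Id|^2=m(1-f^2)$. Put
$$
\phi_1=\tfrac12(\phi-\xi),\qquad \phi_2=\tfrac12(\phi+\xi).
$$
These two vectors are orthogonal, have length $1/\sqrt2$ and add up to $\phi$.
By \eqref{eq:beltrami} and \eqref{eq:euclid},
\begin{equation}\label{eq:spectral}
\Delta\phi_1=m(1+f)\phi_1,\qquad \Delta\phi_2=m(1-f)\phi_2.
\end{equation}

{\it Case 1}. If $f=1$, then $A=\Id$, so $\phi_2$ is constant. Thus $M$ lies in
the hypersphere of $\mathbb{S}^n$ with center $\phi_2$ and radius $1/\sqrt2$,
and it is minimal there because $\Delta\phi=2m(\phi-\phi_2)$.

{\it Case 2}. If $f<1$, then $A$ has exactly two eigenvalues $\mu_1>\mu_2$
everywhere. They are continuous, so their multiplicities $m_1$, $m_2$ are
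constant. The values of $\trace A$ and $|A|^2$ then show that
$$
\mu_1=f+\sqrt{(1-f^2)m_2/m_1},\qquad \mu_2=f-\sqrt{(1-f^2)m_1/m_2}
$$
are constant too. By \eqref{eq:dpsi}, the eigendistribution $T_i$ of $\mu_i$ is
the kernel of $d\psi_i$, where $\psi_i=\xi+\mu_i\phi$. Hence the complementary
distributions $T_1$ and $T_2$ are integrable, and each point has a coordinate
neighborhood $M_1\times M_2$, with connected factors, in which $T_i$ is tangent
to $M_i$. There $\psi_1$ is a function on $M_2$, and $\psi_2$ is a function on
$M_1$. Since $(\mu_1-\mu_2)\phi=\psi_1-\psi_2$ and $T_1\perp T_2$, the induced
metric is
$$
(\mu_1-\mu_2)^{-2}\big(|d\psi_2|^2+|d\psi_1|^2\big),
$$
a product metric. Therefore $\Delta\psi_i$, like $\psi_i$, is constant along
$T_i$, and Lemma~\ref{lem:key}, with $h=f\mu_i$ constant, gives $\mu_i^2=1$.

So $\mu_1=1$, $\mu_2=-1$, and $m_1-m_2=mf>0$. Moreover, $\phi_1=-\psi_2/2$ and
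$\phi_2=\psi_1/2$ are isometric immersions of $M_1$ and $M_2$, respectively, and
$$
\langle\phi_1(x_1),\phi_2(x_2)\rangle=0
\qquad\text{for all } x_1\in M_1,\ x_2\in M_2.
$$
Let $\mathbb{R}^{n_1+1}$ be the linear span of $\phi_1(M_1)$, and
$\mathbb{R}^{n_2+1}$ its orthogonal complement in $\mathbb{R}^{n+1}$. Then
$n_1+n_2=n-1$, and $\phi=(\phi_1,\phi_2)$ with
$\phi_i:M_i\to\mathbb{S}^{n_i}(1/\sqrt2)$. Each $\phi_i$ is minimal by
\eqref{eq:spectral}.
\end{proof}

In Case 2 we have $m_1>m_2\geq1$, hence $m\geq3$. For surfaces, where the
hypothesis on the principal curvatures is automatic, this leaves only Case 1.

\begin{corollary}[{\cite[Corollary~4.5]{BMO13}}]
All biharmonic PNMC surfaces of $\mathbb{S}^n$ belong to the class {\rm B3}.
\end{corollary}

\begin{remark}
After a change of variables, the first equation of \eqref{eq:system} is the
arithmetic mean of the two equations compared in \cite{BMO13}. One of those is a
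Gauss equation, and to write it down one must first prove that $A_\eta Z=0$ for
every normal vector $\eta\perp\xi$. Lemma~\ref{lem:key} bypasses this step.
\end{remark}

\section{Biharmonic submanifolds of low type in $\mathbb{S}^n$}\label{sec:type}

Following B-Y.~Chen \cite{C84}, we say that $M$ is of {\em $k$-type} if $\phi$
is the sum of a constant vector and $k$ non-constant eigenmaps of $\Delta$ with
distinct eigenvalues. The number $k$ is well defined, because eigenmaps with
distinct eigenvalues are linearly independent. It is convenient to use the
operator $L=\Id-\frac1m\Delta$, in terms of which \eqref{eq:beltrami} and
\eqref{eq:euclid} are
$$
L\phi=H,\qquad L^2\phi=f^2\phi.
$$
If $M$ is of $k$-type, then for every $\ell\geq k$ there is a monic polynomial
$P$ of degree $\ell$ such that $P(L)\phi$ is constant.

\begin{theorem}[{\cite[Section~5]{BMO13}}]
Let $M^m$ be proper biharmonic in $\mathbb{S}^n$.
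\begin{itemize}
\item[(i)] $M$ is of $1$-type precisely when $f=1$, and of $2$-type precisely
when $f$ is a constant in $(0,1)$.
\item[(ii)] If $M$ is PNMC, then it is not of $3$-type.
\end{itemize}
\end{theorem}

\begin{proof}
Assume first that $f$ is constant, hence positive. The maps
$\phi_1=\frac12(\phi-H/f)$ and $\phi_2=\frac12(\phi+H/f)$ have length $1/\sqrt2$
and satisfy \eqref{eq:spectral}, whose derivation did not use the PNMC
condition. From $|d\phi_i|^2=\langle\Delta\phi_i,\phi_i\rangle$ we get
$|d\phi_1|^2=m(1+f)/2$ and $|d\phi_2|^2=m(1-f)/2$. So $f\leq1$, and $M$ is of
$1$-type if $f=1$ and of $2$-type if $f<1$. It remains to show that $f$ is
constant when $k\leq2$, and also when $k=3$ and $M$ is PNMC.

If $k\leq2$, then $f^2\phi+aH+b\phi$ is constant for some $a,b\in\mathbb{R}$.
Differentiating and taking the scalar product with $\phi$ gives $d(f^2)=0$.

Let $k=3$ and let $M$ be PNMC. Since
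$L^3\phi=f^2H+\frac2m\grad f^2-\frac1m(\Delta f^2)\phi$, the map
$$
(f^3+bf)\xi+\frac2m\grad f^2+u\phi
$$
is constant for some $b\in\mathbb{R}$ and some function $u$. Differentiating
along $X$, taking the scalar product with $\xi$ and using
\eqref{eq:components}(i), we obtain
$$
0=(3f^2+b)X(f)+\frac2m\langle A(\grad f^2),X\rangle=(f^2+b)X(f).
$$
Thus $f^3/3+bf$ is constant, and so is $f$, by connectedness.
\end{proof}

\end{document}
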